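\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent{\bf Definition \theTheorem}\ }{\medskip}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Th}{\operatorname{Th}}

\title{Scott Sets and Strong Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

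\begin{document}
\maketitle

\section{Introduction}

A nonempty family $S\subseteq 2^\omega$ is a {\em Scott set} if:

i) $S$ is closed under joins and Turing reducibility;

ii) every infinite subtree of $2^{<\omega}$ that is coded in $S$ has a path in $S$.

\medskip
The countable Scott sets are the standard systems of the countable nonstandard models of Peano arithmetic (see \cite{scott}). Scott's problem asks whether countability can be dropped. Knight and Nadel \cite{kn} reached cardinality $\aleph_1$, and results on certain larger Scott sets appear in \cite{gitman,wang}. The problem has a version for every complete theory. Our languages are computable, and we identify formulas with their codes.

\begin{Definition}
A structure $M$ is {\em $S$-saturated} if:

i) the type of each finite tuple from $M$ belongs to $S$;

ii) for each complete type $q(x,\bar y)\in S$ and each $\bar b\in M$, if $q(x,\bar b)$ is finitely satisfiable in $M$, then it is realized in $M$.
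\end{Definition}

The Knight--Nadel argument gives an $S$-saturated model of any complete theory in $S$ when $|S|\le\aleph_1$. For Scott sets of every size, such models are known to exist for $\Th(\Z,+)$ \cite{kn} and for divisible ordered abelian groups (Harnik and Ressayre, see \cite{dkl}). Dolich, Knight, Lange and Marker \cite{dklm} constructed them for real closed fields, for o-minimal theories in general, and for Presburger arithmetic. These results suggest two questions. Can the problem have a negative answer for a tame theory? If so, what separates the good theories from the bad ones? We show that it can, and that for ordered abelian groups and the classical henselian fields the dividing line is Shelah's strong dependence.

\begin{Definition}
A complete theory $T$ has the {\em Scott property} if, for every complete $T'\supseteq T$ obtained by adding at most countably many constants and every Scott set $S$ containing $T'$, there is an $S$-saturated model of $T'$.
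\end{Definition}

Recall from \cite{shstrong} that $T$ is {\em strongly dependent} if there are no formulas $\phi_n(\bar x,\bar y_n)$ and parameters $\bar b_{n,m}$ such that, for each $\eta\in\omega^\omega$, the set
$$\{\phi_n(\bar x,\bar b_{n,m}):m=\eta(n)\}\cup\{\neg\phi_n(\bar x,\bar b_{n,m}):m\ne\eta(n)\}$$
is consistent. By a {\em local field} we mean a finite extension of $\R$ or of some $\Q_p$.

\begin{Theorem}\label{main}
Let $T$ be the theory of an ordered abelian group, or of a henselian valued field whose residue field is elementarily equivalent to a local field.

i) If $T$ is strongly dependent, then $T$ has the Scott property.

ii) If $T$ is not strongly dependent, then there is a ccc forcing of size $\aleph_2$ after which the Scott property fails for $T$, with a Scott set of size $\aleph_2$ as witness.
\end{Theorem}

Part i) is a theorem of ZFC, and strong dependence is absolute. So these theories are strongly dependent exactly when they have the Scott property in every forcing extension. The valuation may be trivial, so i) covers the $p$-adic fields. The cardinal $\aleph_2$ in ii) is the least possible. One counterexample is close to Presburger arithmetic and needs no constants.

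\begin{Corollary}\label{zt}
Order $\Z[t]$ by the sign of the leading coefficient. It is consistent with $2^{\aleph_0}=\aleph_2$ that some Scott set $S$ contains $\Th(\Z[t],+,<)$, although this theory has no $S$-saturated model.
\end{Corollary}

The obstruction does not depend on the presence of an ordering.

\begin{Theorem}\label{stable}
The conclusion of Theorem \ref{main} ii) holds for every stable theory that is not strongly dependent.
\end{Theorem}

This applies to imperfect separably closed fields \cite{kp} and to nonabelian free groups \cite{sela,pillayfree}. In contrast, we will see that stable theories have $S$-saturated models for all Scott sets that are closed under the Turing jump.

\medskip
We end the introduction with the tools common to the positive results. We work in a monster model of a complete theory belonging to the Scott set $S$. A small set $K$ is an {\em $S$-set} if the type of every finite tuple from $K$ is in $S$. The definable closure of an $S$-set is an $S$-set. The following consequence of the tree property is used throughout.

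\medskip\noindent
$(*)$ A consistent set of formulas that is computably enumerable in an element of $S$ has a completion in $S$. In particular, if it has only one completion, that completion is in $S$.

\begin{Definition}
Let $M$ be a countable structure whose elementary diagram is in $S$, and add constants for its elements. Then $M$ has the {\em extension property} for $S$ if, for every $S$-set $K$, every $\bar b\in K$ and every complete type $q(x,\bar b)$ in $S$, there is a realization $a$ of $q$ such that $K\cup\{a\}$ is an $S$-set.
\end{Definition}

By $(*)$, there is nothing to check when $q$ is realized in $K$ or has a unique extension to $K$. In an o-minimal theory one of these always happens once $K=\dcl(K)$. This is the argument for real closed fields in \cite{dklm}.

\begin{Lemma}\label{reduct}
Let $T$ be a complete theory in a finite language and let $U$ be a computable theory. Fix a parameter-free interpretation under which some model of $U$ interprets a model of $T$. Suppose that every countable such model has the extension property for every Scott set containing its elementary diagram. Then $T$ has the Scott property.
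\end{Lemma}

\begin{Proof}
Let $T'\in S$ be an expansion of $T$ by constants. The union of $U$ with the translation of $T'$ is consistent. By $(*)$ and the Henkin construction, it has a countable model $M$ with elementary diagram in $S$. Unions of chains of $S$-sets are $S$-sets. So, by iterating the extension property, we obtain an $S$-set $N$ that realizes every complete type in $S$ over each of its finite subsets. By $(*)$ and the Tarski--Vaught test, $N$ is an $S$-saturated elementary extension of $M$.

The types realized in the model of $T'$ interpreted in $N$ are computable from types realized in $N$. A finitely satisfiable type in $S$ over finitely many of its elements translates to a partial type over $N$, which is realized by $(*)$. So this model is $S$-saturated.
\end{Proof}

\section{Ordered Abelian Groups}

Divisible groups and $\Z$-groups are the ordered abelian groups treated in \cite{dklm}. We extend those results as far as Theorem \ref{main} permits.

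\begin{Theorem}\label{oag}
The theory of a strongly dependent ordered abelian group has the Scott property.
\end{Theorem}

Let $G$ be an ordered abelian group. For $g\notin mG$, let $H_m(g)$ be the largest convex subgroup $J$ with $g\notin J+mG$. For $g\in mG$, put $H_m(g)=0$. These groups are uniformly definable \cite{ch}. We say that $G$ has {\em finite spines} if for each $m$ there are only finitely many groups $H_m(g)$. It is enough to require this for prime $m$. A prime $\ell$ is {\em singular} if $G/\ell G$ is infinite.

We use the following results from \cite[Theorem 1 and \S3]{hh}. They rest on \cite{ch}, and related results were found independently in \cite{dg,farre}.

\begin{Fact}\label{hhfact}
i) $G$ is strongly dependent if and only if it has finite spines and only finitely many singular primes.

\noindent ii) Suppose $G$ has finite spines, and let $\cH$ be the set of its definable convex subgroups. Each member of $\cH$ is $\emptyset$-definable. If $M\preceq G$ is named, every formula is equivalent to a Boolean combination of {\em order formulas} $\tau>0$, $\tau\in H$ and {\em congruences} $\tau\in H+mG$. Here $H\in\cH$, and $\tau$ is a $\Z$-linear combination of variables and elements of $M$.
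\end{Fact}

Call $G$ {\em basic} if it is strongly dependent and $G=J+\ell G$ for every singular $\ell$ and every nonzero convex subgroup $J$. The last condition says that $H_\ell(g)=0$ for all $g$, so being basic is a property of $\Th(G)$. Case 2 of the next proof develops the infinitesimal used for Presburger arithmetic in \cite{dklm}.

\begin{Lemma}\label{basic}
A countable basic group $M$ with elementary diagram in $S$ has the extension property for $S$. If $q$ has more than one realization, then $a$ can be chosen outside the pure hull of $M\cup K$.
\end{Lemma}

\begin{Proof}
Let $G$ be the monster model, and write $\langle\bar c\rangle$ for the pure subgroup generated by $M$ and $\bar c$. We may assume that $K$ is a pure subgroup containing $M$. Put $B=\langle\bar b\rangle$.

We first settle the congruences. It suffices to consider moduli $\ell^n$ with $\ell$ prime. If $\ell$ is not singular, then $M$ meets every coset of $\ell^nG$, so $q$ decides these congruences over $K$. If $\ell$ is singular, then $H+\ell^nG=G$ for $H\neq0$. By purity, a congruence $kx-t\in\ell^nG$ with $t\in\langle\bar c\rangle$ is then either trivial or equivalent to some $x\equiv t'\bmod \ell^{n'}$ with $t'\in\langle\bar c\rangle$.

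Let $L$ be the set of singular $\ell$ for which there is a largest $n=n_\ell$ such that $q$ makes $x$ congruent modulo $\ell^n$ to an element of $B$. Put
$$\Sigma_q=\{x\not\equiv t\bmod \ell^{n_\ell+1}:\ell\in L,\ t\in K\}.$$
For $\bar c\supseteq\bar b$, every congruence over $\bar c$ is decided by $q$, $\tp(\bar c)$ and the part of $\Sigma_q$ with parameters in $\langle\bar c\rangle$. This set of formulas is computably enumerable in an element of $S$.

We check that $q\cup\Sigma_q$ is consistent. Suppose $L\ne\emptyset$, and let $x$ realize $q$. Then $x\notin B$, and $G$ is dense, since a discrete basic group has no singular primes. Choose a nonzero type-definable convex subgroup $J$ that lies in every nonzero member of $\cH$ and omits every $kx-t$ with $k\neq0$ and $t\in B$. We have $G=J+mG$ whenever all prime factors of $m$ are in $L$. Also, $\ell^nG/\ell^{n+1}G$ is not small for $\ell\in L$. By the Chinese remainder theorem and compactness, there is $w\in J$ such that:
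\begin{itemize}
\item $w$ is divisible by all powers of primes outside $L$;
\item $w\in\ell^{n_\ell}G$ for $\ell\in L$;
\item $x+w$ satisfies $\Sigma_q$.
\end{itemize}
Then $x+w$ and $x$ satisfy the same order formulas and congruences over $B$, as required.

\medskip\noindent{\bf Case 1:} All realizations of $q$ satisfy the same order formulas over $K$.

Let $a$ realize $q\cup\Sigma_q$. By $(*)$ and Fact \ref{hhfact}, $K\cup\{a\}$ is an $S$-set. If $a\in K$, then the order formula $x-a\in\{0\}$ shows that $a$ is the only realization of $q$.

\medskip\noindent{\bf Case 2:} Two realizations $x_1,x_2$ of $q$ disagree on an order formula over $K$.

We may replace $x$ by any nonzero multiple, and we may interchange $x_1$ and $x_2$. So we may assume that, for some $t\in K$ and $H\in\cH$, we have $x_2>t+H$ and
$$\text{either }\ x_1\in t+H,\quad\text{or }\ x_1<t+H\ \text{ and }\ t-x_1\le x_2-t.$$
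By $(*)$, we may also assume that $\tp(x_1,x_2,\bar b,t)\in S$. Put $y=x_2-t$ and $\cH_0=\{H'\in\cH:y\notin H'\}$. Note that $H\in\cH_0$.

Suppose $H'\in\cH_0$ and $G/H'$ has a least positive element $1_{H'}$. We claim that $y+H'$ is not a finite multiple of $1_{H'}$. If it were, then $H\subseteq H'$, and the image of $x_2-x_1$ would also be a nonzero finite multiple of $1_{H'}$. But $x_2-x_1$ is divisible by every power of a nonsingular prime.

Consider the convex subgroups $\Delta_0$ of $M$ such that $y>\Delta_0$ and, for each $H'\in\cH_0$, the group $\Delta_0$ contains $M\cap H'$ and a representative of $1_{H'}$ if that element exists. They form a $\Pi^0_1$ class relative to $\tp(y)$, which is nonempty by the claim. Choose such a $\Delta_0$ in $S$. Let $\Delta$ be the convex subgroup of $G$ generated by $\Delta_0$ and $\bigcup\cH_0$. Then $\Delta\cap M=\Delta_0$ and $y>\Delta$.

Let $q'=\tp(x_2/\bar bt)$. Replace $x_2$ by a realization of $q'\cup\Sigma_{q'}$, and redefine $y$ accordingly. This preserves $\cH_0$ and the inequality $y>\Delta$. We now find $\epsilon$ such that:
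\begin{itemize}
\item $\epsilon\equiv y\bmod m$ for all $m$;
\item $\epsilon>\Delta$;
\item $N\epsilon<u$ for all $N\in\omega$ and all $u\in K+\Z y$ with $u>\Delta$.
\end{itemize}
By compactness, it suffices to treat one $m$ and one $u$.

First, there is $w>\Delta$ with $Nw<u$ for all $N$. Indeed, finitely many of these requirements amount to $w>d$, $w>H'$ and $Nw<u$, where $0\le d\in\Delta_0$ and $H'\in\cH_0$. If $G/H'$ is discrete, add a representative of $1_{H'}$ to $d$. If it is dense, add to $d$ an element $w_0>H'$ with $2Nw_0<u$.

Let $J$ be the convex subgroup generated by $w$. Then $y\in J+mG$, since otherwise $J\subseteq H_m(y)\in\cH_0$, whereas $w>\Delta$. Hence $J$ contains an element greater than $w$ that is congruent to $y$ modulo $m$. This proves that $\epsilon$ exists.

Put $a=t+\epsilon$. Then $x_1<a<x_2$, and $a$ satisfies the same congruences as $x_2$. So $a$ realizes $q$, and its congruences over $K$ are those decided by $q'\cup\Sigma_{q'}$. For $k>0$ and $s\in K$, write $ka-s=k\epsilon+(kt-s)$.
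\begin{itemize}
\item If $kt-s\in\Delta$, then $ka-s$ is positive, and it lies in $H'\in\cH$ exactly when $H'\notin\cH_0$.
\item If $kt-s\notin\Delta$, then $ka-s$ has the same sign as $kt-s$ and lies in the same members of $\cH$.
\end{itemize}
In particular $a\notin K$.

It remains to decide membership in $\Delta\cap(M+\Z\bar c)$ with an oracle from $S$, for each finite $\bar c\in K$. The integer vectors $\bar n$ with $\bar n\cdot\bar c\in\Delta+M$ form a subgroup $\Lambda$ of some $\Z^j$, so $\Lambda$ is computable. Fix a basis $(\bar n_i)$ of $\Lambda$ and elements $d_i\in M$ with $\bar n_i\cdot\bar c-d_i\in\Delta$. Let $d\in M$. If $\bar n\notin\Lambda$, then $d+\bar n\cdot\bar c\notin\Delta$. If $\bar n=\sum\lambda_i\bar n_i$, then $d+\bar n\cdot\bar c\in\Delta$ if and only if $d+\sum\lambda_id_i\in\Delta_0$. Thus $\tp(a,\bar c)\in S$ by $(*)$.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{oag}\ }
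Let $G$ be an $\aleph_1$-saturated model of the theory. Let $0=H_0\subset\dots\subset H_r=G$ list $0$, $G$ and the groups $H_\ell(g)$ with $\ell$ singular. Each $H_{i+1}/H_i$ inherits finite spines from $G$, and its singular primes are singular for $G$. It is basic, because no $H_\ell(g)$ with $\ell$ singular lies strictly between $H_i$ and $H_{i+1}$.

Each $H_i$ is pure. It is also $\aleph_1$-saturated, hence pure-injective, and so it is a direct summand of $H_{i+1}$. Therefore $G$ is the lexicographic product of the basic groups $H_{i+1}/H_i$. We call an expansion by the projections of such a decomposition a {\em split group}. Finitely many axioms say that given maps are projections of this kind.

In a split group, the type of a tuple is determined by the types of its components. Applying Lemma \ref{basic} to each component shows that a countable split group with elementary diagram in $S$ has the extension property for $S$. Lemma \ref{reduct} finishes the proof. \hfill$\Box$

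\section{$p$-adically Closed Fields}

For $\Q_p$, the extension property reduces to the value group. The last sentence of Lemma \ref{basic} is needed here because the residue field is finite.

\begin{Proposition}\label{padic}
A countable model $M$ of $\Th(\Q_p)$ with elementary diagram in $S$ has the extension property for $S$.
\end{Proposition}

Let $P_n$ be the group of nonzero $n$th powers. It has finite index and contains a neighborhood of $1$ of standard radius. We use the following consequences of definable Skolem functions \cite{vdd} and cell decomposition \cite{denef}.

\begin{Fact}\label{cells}
The definable closure of a set is the relative algebraic closure of the field it generates, and is an elementary submodel. If $B=\dcl(B)$ and $x\notin B$, then $\tp(x/B)$ is determined by giving, for each $c\in B$, the position of $v(x-c)$ relative to $v(B)$ and the cosets $(x-c)P_n$.
\end{Fact}

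\noindent{\bf Proof of Proposition \ref{padic}\ }
Assume $K=\dcl(K)$, put $B=\dcl(\bar b)$, and let $x$ realize $q$. We may assume $x\notin B$.

\medskip\noindent{\bf Case 1:} $v(x-c)\in v(B)$ for all $c\in B$.

Since $B$ has the full residue field, for each $c\in B$ and $N\in\omega$ there is $c'\in B$ with $v(x-c')>v(x-c)+N$. Let $D$ be the intersection of the balls $\{u:v(u-c)\ge v(x-c)\}$ for $c\in B$. Then $D$ contains all realizations of $q$ and is disjoint from $B$. If $c\notin D$ and $u\in D$, then $v(u-x)>v(x-c)+N$ for all $N$. So $u-c$ and $x-c$ have the same value and the same cosets. By Fact \ref{cells}, every element of $D$ realizes $q$. For the same reason, if $K\cap D=\emptyset$, then $q$ has a unique extension to $K$. In either event we are done.

\medskip\noindent{\bf Case 2:} $\gamma=v(x-c_0)\notin v(B)$ for some $c_0\in B$.

Suppose $B'\supseteq B$ is definably closed and $v(u-c_0)\notin v(B')$. For $c\in B'$, the values of $u-c_0$ and $c_0-c$ differ by an infinite amount. So $u-c$ has the value and the cosets of whichever has the smaller value. Thus $\tp(u/B')$ is determined by the type of $v(u-c_0)$ over $v(B')$ and the cosets of $u-c_0$. If $B'=\dcl(\bar c)$ with $\bar c$ finite, then $v(B')/v(M)$ has finite rational rank. In that case a type over $v(B')$ is determined by its restriction to $v(M)$ and one finite tuple.

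The value group is a $\Z$-group, so it is basic, and $\tp(\gamma/v(B))$ is not algebraic. Lemma \ref{basic} gives a realization $\gamma'\notin v(K)$ of this type such that $v(K)\cup\{\gamma'\}$ is an $S$-set. Since $\gamma'-\gamma$ is divisible by all $n$, there is $w\in\bigcap_n P_n$ of value $\gamma'-\gamma$. Put $a=c_0+w(x-c_0)$. By the preceding paragraph, $a$ realizes $q$, and by $(*)$ we have $\tp(a,\bar c)\in S$ for all $\bar c\in K$. \hfill$\Box$

\section{Henselian Valued Fields}

Real closed fields with a prescribed recursively saturated divisible value group were constructed in \cite{dklm}. We now allow any strongly dependent value group, and other residue fields. The result below, together with Theorem \ref{oag}, proves Theorem \ref{main} i).

\begin{Theorem}\label{hens}
Let $T$ be the theory of a henselian valued field whose residue field is elementarily equivalent to a local field and whose value group is strongly dependent. Then $T$ has the Scott property.
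\end{Theorem}

We first consider nontrivially valued henselian fields with an angular component map $\ac$, whose residue field $k$ is a model of $\Th(\R)$ or $\Th(\Q_p)$, and whose value group $\Gamma$ is a split group. We regard $k$ and $\Gamma$ as imaginary sorts, and write $\rv(x)=(\ac(x),v(x))$.

\begin{Fact}\label{pas}
Let $B$ be a subfield.

\noindent i) Field quantifiers can be eliminated. In particular, the type over $B$ of $(\alpha,\gamma)\in k\times\Gamma$ is determined by the type of $\alpha$ over $\ac(B)$ in $k$ and the type of $\gamma$ over $v(B)$ in $\Gamma$.

\noindent ii) For each $B$-definable subset $D$ of the field there is a finite $B$-definable set $C$ such that membership of $x$ in $D$ depends only on $(\rv(x-c))_{c\in C}$.
\end{Fact}

Part i) is the theorem of Pas \cite{pas}, which allows extra structure on $\Gamma$. Part ii) is part of Hensel minimality, which holds for henselian fields of residue characteristic $0$ and is preserved by adding predicates on leading terms \cite[\S1.2]{chr}. See also \cite{flenner}.

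\begin{Lemma}\label{henslemma}
A countable structure $M$ of this kind with elementary diagram in $S$ has the extension property for $S$.
\end{Lemma}

\begin{Proof}
We make two preliminary observations.

First, $\acl=\dcl$ in the field sort. Let $C$ be a finite definable set with at least two elements. After subtracting its average, we may assume that its sum is $0$. Since $k$ has characteristic $0$, $\rv$ is not constant on $C$. Now $\Gamma$ is ordered and $\acl=\dcl$ in $k$. So, by Fact \ref{pas} i), $C$ has a proper nonempty subset definable over the same parameters. Induction on $|C|$ gives the assertion. Consequently, if $B=\dcl(B)$, then $\tp(x/B)$ is determined by $(\rv(x-c))_{c\in B}$.

Second, let $B=\dcl(\bar c)$ with $\bar c$ finite. Away from the roots of a polynomial $f$, the function $\rv(f(x))$ is locally constant. So Fact \ref{pas} i) implies that $B$ is algebraic over $M(\bar c)$. Hence the residue field of $B$ has finite transcendence degree over that of $M$. Also, there are $t_1,\dots,t_j\in B$ whose values rationally span $v(B)$ over $v(M)$. Each nonzero element of $B$ has a positive power which is the product of an element of $M$, a monomial in the $t_i$ and a unit of $B$. It follows that $v(B)$ and $\ac(B)$ are each contained in the definable closure of one of their finite subsets.

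Now assume $K=\dcl(K)$, put $B=\dcl(\bar b)$, and let $x\notin B$ realize $q$.

\medskip\noindent{\bf Case 1:} $\rv(x-c)\in\rv(B)$ for all $c\in B$.

The sets $\{u:\rv(u-c)=\rv(x-c)\}$, for $c\in B$, are $B$-definable balls, and their intersection is the set of realizations of $q$. If $q$ is not realized in $K$, then each $c'\in K$ lies outside one of these balls, and $\rv(u-c')$ is constant on that ball. So $q$ has a unique extension to $K$.

\medskip\noindent{\bf Case 2:} $\rv(x-c_0)\notin\rv(B)$ for some $c_0\in B$.

Suppose $B'\supseteq B$ is definably closed and $\rv(u-c_0)\notin\rv(B')$. For $c\in B'$, there is no cancellation of leading terms in $(u-c_0)-(c-c_0)$. So $\rv(u-c)$ depends only on $\rv(u-c_0)$ and $c$. Hence $\tp(u/B')$ is determined by the type of $\rv(u-c_0)$ over $B'$.

The residue field of $M$ has the extension property, by o-minimality or Proposition \ref{padic}. So does its value group, by the proof of Theorem \ref{oag}. Using the second observation, choose $(\alpha,\gamma)$ with the same type over $B$ as $\rv(x-c_0)$ so that $\ac(K)\cup\{\alpha\}$ and $v(K)\cup\{\gamma\}$ are $S$-sets.

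Every $a$ with $\rv(a-c_0)=(\alpha,\gamma)$ realizes $q$. If $(\alpha,\gamma)\in\rv(K)$, we can take $a\in K$. Otherwise take any such $a$. For finite $\bar c\supseteq\bar b$ in $K$, the type of $(a,\bar c)$ is determined by $\tp(\bar c)$ and the types of $\alpha$ and $\gamma$ over finite tuples definable from $\bar c$. It is in $S$ by $(*)$.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{hens}\ }
Write the local field as $k_1=k_0[X]/(f)$, where $k_0$ is $\R$ or $\Q_p$. By Krasner's lemma we can take $f\in\Q[X]$. Suppose first that the value group is nontrivial, and let $\Gamma$ be an elementarily equivalent group that is split. By the Ax--Kochen--Ershov theorem, $k_1((\Gamma))\models T$. This valued field is $k_0((\Gamma))[X]/(f)$, so it is interpreted in $k_0((\Gamma))$, which has an angular component map. Apply Lemmas \ref{reduct} and \ref{henslemma}, with $U$ the axioms for a henselian field with angular component, residue field elementarily equivalent to $k_0$, and the chosen splitting of the value group. If the valuation is trivial, interpret $k_1$ using the residue field of $k_0((\Z))$, and let $U$ say that the value group is a $\Z$-group. \hfill$\Box$

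\section{Algebraic Patterns}

All of our counterexamples come from one configuration.

\begin{Definition}
An {\em algebraic pattern} in $T$ consists of formulas $\theta_n(\bar x,y_n)$, positive integers $k_n$ and elements $e_{n,m}$, for $n,m\in\omega$, such that:

i) $\theta_n(\bar a,y_n)$ has at most $k_n$ solutions, for every $\bar a$;

ii) $e_{n,m}\ne e_{n,m'}$ when $m\ne m'$;

iii) $\{\theta_n(\bar x,e_{n,\eta(n)}):n\in\omega\}$ is consistent for every $\eta\in\omega^\omega$.

\noindent The tuple $\bar x$ is finite, the formulas may have parameters, and the $e_{n,m}$ may be imaginary.
\end{Definition}

\begin{Theorem}\label{pattern}
Suppose $T$ has an algebraic pattern, and let $T'$ be a countable expansion by constants over which the $\theta_n$ and $e_{n,m}$ are definable. There is a ccc forcing of size $\aleph_2$ that adds a Scott set $S$ of size $\aleph_2$ such that $T'\in S$ and $T'$ has no $S$-saturated model.
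\end{Theorem}

Let $Z\subseteq2^{\omega\times\omega}$ be the set of graphs of partial functions on $\omega$. Writing $z(n)=\infty$ when $z(n)$ is undefined identifies $Z$ with the compact space $(\omega+1)^\omega$. Knowing the graph of $z$ does not tell us when $z(n)=\infty$. Moreover, the pair $(\infty,\infty)$ is a limit both of pairs of equal integers and of pairs of different integers. The following proposition exploits this ambiguity.

\begin{Proposition}\label{forcing}
Let $X$ be a real and let $(k_n)$ be a sequence of positive integers. There is a ccc forcing of size $\aleph_2$ that adds a Scott set $S$ of size at most $\aleph_2$, containing $X$, and elements $z_\alpha\in Z\cap S$ for $\alpha<\omega_2$, for which there are no sets $F_{\alpha,n}$ and objects $e_{n,m}$ satisfying:

i) $|F_{\alpha,n}|\le k_n$;

ii) for each $n$ the $e_{n,m}$ are distinct, and $e_{n,m}\in F_{\alpha,n}$ whenever $z_\alpha(n)=m<\infty$;

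iii) for all $\alpha,\beta$, the function $n\mapsto|F_{\alpha,n}\cap F_{\beta,n}|$ is coded in $S$.
\end{Proposition}

\noindent{\bf Proof of Theorem \ref{pattern}\ }
Apply the proposition to a real $X$ that codes $T'$ and the pattern. Suppose $N$ is an $S$-saturated model of $T'$ in the extension. By $(*)$, some $\bar a_\alpha\in N$ satisfies $\theta_n(\bar x,e_{n,m})$ whenever $z_\alpha(n)=m$. Let $F_{\alpha,n}$ be the set of solutions of $\theta_n(\bar a_\alpha,y_n)$. The function in iii) is computable from $X$ and $\tp(\bar a_\alpha,\bar a_\beta)$, a contradiction. The Knight--Nadel argument shows that $|S|>\aleph_1$. \hfill$\Box$

\medskip
The conditions of our forcing are $\Pi^0_1$ classes, as in Jockusch and Soare \cite{js}, subject to a largeness requirement that lets us amalgamate them. The combinatorics of $\omega_2$ is in the tradition of Kuratowski's free set theorem \cite{kur}. For an earlier failure of model existence at $\aleph_2$, see Laskowski and Shelah \cite{ls}. We need three lemmas.

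\begin{Lemma}\label{sun}
For each $k$ there is $N$ with the following properties, whenever $F_i,F_i'$ $(i<N)$ are sets of size at most $k$.

i) There are $i<j$ with $|F_i\cap F_j'|=|F_j\cap F_i'|$.

ii) If there are distinct $e_i\in F_i\cap F_i'$, then $|F_i\cap F_j'|$ is not constant on the pairs $i\le j$.
\end{Lemma}

\begin{Proof}
For large $N$, the finite $\Delta$-system lemma and the pigeonhole principle give a set $I$ of $k+2$ indices such that the sets $F_i\cup F_i'$, $i\in I$, form a $\Delta$-system, and the traces of $F_i$ and of $F_i'$ on its root do not depend on $i\in I$. Then $F_i\cap F_j'$ is the same set $E$ for all distinct $i,j\in I$. This proves i). For ii), note that $E\subseteq F_i\cap F_i'$ for $i\in I$, and that $e_i\notin E$ for some $i\in I$.
\end{Proof}

For $\sigma\in(\omega+1)^{<\omega}$, let $[\sigma]$ be the closed set of all $z\in Z$ extending $\sigma$. A {\em box} on a finite set $u$ is a product $B=\prod_{i\in u}[\sigma_i]$. Suppose each element $\lambda$ of a set $\Lambda$ has been assigned a {\em support} contained in $u$. A map $f:B\to2^\Lambda$ is {\em local} if $f(\bar z)(\lambda)$ depends only on the $z_i$ with $i$ in the support of $\lambda$. No regularity is required of $f$. A closed set $K\subseteq Z^u\times2^\Lambda$ is {\em large on $B$} if it contains the graph of a local map on $B$. Fix a nonprincipal ultrafilter $\cU$ on $\omega$.

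\begin{Lemma}\label{hl}
i) The intersection of a decreasing sequence of closed sets that are large on $B$ is large on $B$.

\noindent ii) If $K_0,K_1$ are closed and $K_0\cup K_1$ is large on $B$, then either $K_0$ is large on $B$ or $K_1$ is large on a subbox of $B$.
\end{Lemma}

\begin{Proof}
For i), take the pointwise $\cU$-limit of the witnessing maps.

For ii), we use the Halpern--L\"auchli theorem \cite[Theorem 1]{hl}. Say that $A\subseteq2^{<\omega}$ is {\em $k$-dense above $t$} if every extension of $t$ of length $k$ has an extension in $A$. The theorem gives the following alternatives for any $Q\subseteq(2^{<\omega})^u$. Either, for every $k$, $Q$ contains a product of sets that are $k$-dense above the empty string; or there are $t_i$ such that, for every $k$, the complement of $Q$ contains a product $\prod_i A_i$ with $A_i$ $k$-dense above $t_i$.

Fix a bijection $\nu:\omega\to\omega+1$. Give the point of $[\sigma_i]$ that continues $\sigma_i$ by $\nu(a_0),\nu(a_1),\dots$ the code $0^{a_0}10^{a_1}1\cdots$. To a finite string $t$, associate the point $z_i(t)$ with code $t111\cdots$. Let $f$ witness that $K_0\cup K_1$ is large. Let $Q$ be the set of $(t_i)$ such that $(\bar z,f(\bar z))\in K_0$ for $\bar z=(z_i(t_i))_i$.

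In the first alternative, for each $k$, each $i$ and each $z\in[\sigma_i]$, choose a string $t$ in the $i$th factor of the $k$th product that extends the first $k$ bits of the code of $z$. Put $h_i^k(z)=z_i(t)$. Then $h_i^k(z)\to z$. The map
$$\bar z\mapsto\lim_{k\to\cU}f\bigl((h_i^k(z_i))_{i\in u}\bigr)$$
is local, and its graph lies in $K_0$ because $K_0$ is closed. In the second alternative, the points whose codes extend the strings $t_i1$ form a subbox. On that subbox the same construction gives a local map with graph in $K_1$.
\end{Proof}

\begin{Lemma}\label{grid}
For $\alpha<\omega_1\le\beta<\omega_2$, let $d(\alpha,\beta)$ be an injective finite sequence from $\omega_2$ beginning with $\alpha,\beta$. Let $\tau(\alpha,\beta)$ be one of countably many colors, which determines its length. There are a color $\tau$ and a partition $R,U,V,W$ of the corresponding positions, with $0\in U$ and $1\in V$, such that for every $N$ there are $\alpha_i,\beta_j$ $(i,j<N)$ satisfying:

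i) all the pairs $(\alpha_i,\beta_j)$ have color $\tau$;

ii) $d_l(\alpha_i,\beta_j)=d_{l'}(\alpha_{i'},\beta_{j'})$ if and only if
$$l=l',\qquad (i=i'\text{ or }l\in R\cup V),\qquad\text{and}\qquad(j=j'\text{ or }l\in R\cup U).$$
\end{Lemma}

\begin{Proof}
Take an elementary submodel $\mathcal N$ of a large $H(\chi)$, of size $\aleph_1$, that contains $d$, the coloring and all countable ordinals. Choose $\beta^*\in\omega_2\setminus\mathcal N$. There is an uncountable $A\subseteq\omega_1$ such that, as $\alpha$ ranges over $A$:
\begin{itemize}
\item the color of $(\alpha,\beta^*)$ is a constant $\tau$;
\item the sequences $d(\alpha,\beta^*)$ are constant on a set $I$ of positions, and their remaining entries are pairwise distinct;
\item the set $I'$ of positions $l$ with $d_l(\alpha,\beta^*)\in\mathcal N$ is constant.
\end{itemize}
Put $R=I\cap I'$, $U=I'\setminus I$ and $V=I\setminus I'$, and let $W$ be the rest.

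Choose distinct $\alpha_i\in A$. Then choose the $\beta_j\in\mathcal N$ successively, with the following properties. The pairs $(\alpha_i,\beta_j)$, $i<N$, have color $\tau$. Their sequences satisfy the same equalities between entries as the sequences $d(\alpha_i,\beta^*)$, and have the same entries in the positions $I'$. Their other entries differ from all entries obtained for earlier $j$. Since $\beta^*$ has these properties, elementarity provides $\beta_j$.
\end{Proof}

\noindent{\bf Proof of Proposition \ref{forcing}\ }
For a set $u$, let $u^*$ be the set of injective finite sequences from $u$. A {\em configuration} on $u$ consists of points $z_i\in Z$ $(i\in u)$ and $g_s\in2^\omega$ $(s\in u^*)$ such that
$$g_s(e)\ne\Phi_e^{J_s}(e)\quad\text{whenever the right side is defined.}$$
Here $J_s$ is the join of $X$, the $z_i$ with $i$ in $s$, and the $g_{s'}$ with $s'$ a shorter injective sequence of entries of $s$. We order the join using positions in $s$, so the definition is invariant under renaming the indices. Such a $g_s$ computes $J_s$, and it computes a path through every infinite binary tree computable in $J_s$. For finite $u$, the configurations form a $\Pi^0_1(X)$ class.

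A {\em section} on $u$ assigns to each $\bar z$ in some box a configuration whose first part is $\bar z$, in such a way that $g_s$ depends only on the $z_i$ with $i$ in $s$. Two sections {\em agree} on a set $w$ of common indices if their boxes have the same factors on $w$ and they have the same functions $g_s$ for $s\in w^*$. Any finitely many sections that agree on their overlaps extend to a section on any finite set containing their index sets. Indeed, each missing $g_s$ can be chosen, by induction on the length of $s$, as a function of $J_s$. We call this {\em gluing}.

A {\em condition} is a pair $(u,C)$, where $u\subseteq\omega_2$ is finite and $C$ is a $\Pi^0_1(X)$ class of configurations on $u$ that contains the range of a section. Put $(u',C')\le(u,C)$ if $u\subseteq u'$ and every member of $C'$ restricts to a member of $C$. There are $\aleph_2$ conditions, and only countably many up to renaming. Among uncountably many conditions, two are therefore copies of each other by a bijection fixing their common indices. Gluing the two copies of one section shows that they are compatible. So the forcing is ccc.

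By gluing, each ordinal below $\omega_2$ occurs in a dense set of conditions. In the generic extension we reinterpret the classes from their indices. Inclusion and nonemptiness are absolute. By compactness, there is a configuration on $\omega_2$ whose restrictions belong to all the classes in the generic filter. Fix a name for one, and let $S$ consist of the reals computable in some $g_s$. Any finitely many $g_s$ occur in a single $J_{s'}$, so $S$ is a Scott set. It contains $X$ and all the $z_\alpha$.

Suppose a condition $p_0$ forces that $F_{\alpha,n}$ and $e_{n,m}$ satisfy i)--iii). For $\alpha<\omega_1\le\beta<\omega_2$, choose $p_{\alpha\beta}\le p_0$, a Turing functional $\Phi$ and a sequence $s$ such that
$$p_{\alpha\beta}\Vdash\forall n\ \ \Phi^{g_s}(n)=|F_{\alpha,n}\cap F_{\beta,n}|.$$
We may assume that the index set of $p_{\alpha\beta}$ contains $\alpha$, $\beta$ and the entries of $s$. Enumerate it as $d(\alpha,\beta)$, starting with $\alpha,\beta$. Color $(\alpha,\beta)$ by $\Phi$, the class of $p_{\alpha\beta}$ and $s$, the last two rewritten in terms of positions. Apply Lemma \ref{grid}. From now on $C,\Phi,s$ denote the resulting color, and indices are positions.

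Choose a section with range in $C$. After shrinking its box, the strings $\sigma_0$ and $\sigma_1$ have the same length $n$. Let $N$ be given by Lemma \ref{sun} for $k_n$, and take an $N\times N$ grid from Lemma \ref{grid}. Two cells in the same row $i$ overlap in the positions $R\cup U$, which omit $1$. Two cells in the same column $j$ overlap in $R\cup V$, which omit $0$. Other pairs overlap in $R$.

For $v\le k_n$, let $O_v$ be the set of configurations in $C$ for which $\Phi^{g_s}(n)$ converges and $\min(\Phi^{g_s}(n),k_n)=v$. Put
$$D_v=C\setminus\bigcup_{v'\ne v}O_{v'}.$$
Then $O_v$ is open in $C$, and $D_v$ is $\Pi^0_1(X)$. An extension of $p_{\alpha_i\beta_j}$ that puts the cell $(i,j)$ in $D_v$ forces $|F_{\alpha_i,n}\cap F_{\beta_j,n}|=v$.

Let $B$ be the subbox of the domain of our section on which $z_0(n)=z_1(n)=\infty$. For $\bar z\in B$ and $m,m'\in\omega$, obtain $\bar z^{m,m'}$ by changing these two values to $m$ and $m'$. A {\em family} on a subbox of $B$ assigns to each $\bar z$ configurations $f^{m,m'}(\bar z)\in C$ with first part $\bar z^{m,m'}$, subject to this requirement: each component $g_t$ depends only on the $z_l$ with $l$ in $t$, on $m$ if $0$ occurs in $t$, and on $m'$ if $1$ occurs in $t$. Our section gives a family on $B$.

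Take as $\Lambda$ the bits of all the components $g_t$ of all the $f^{m,m'}$, with the entries of $t$ as support. Then families are exactly the local maps whose graphs lie in a certain closed set. So Lemma \ref{hl} applies to them.

\medskip\noindent{\bf Claim} There is a family on $B$ for which there are no $\bar z$, $v$ and $m_0<\dots<m_{N-1}$ with $f^{m_i,m_j}(\bar z)\in O_v$ for all $i\le j$.

\medskip
Fix $v$ and $m_0<\dots<m_{N-1}$. At each $\bar z$, at least one of the following closed requirements holds:
$$K_0:\ f^{m_i,m_j}(\bar z)\notin O_v\text{ for some }i\le j;\qquad K_1:\ f^{m_i,m_j}(\bar z)\in D_v\text{ for all }i\le j.$$
Suppose some family satisfies $K_1$ throughout a subbox. Regard $f^{m_i,m_j}$ as a section on a box where $z_0(n)=m_i$ and $z_1(n)=m_j$, and place it on the cell $(i,j)$. These sections agree on their overlaps. Gluing them gives a condition below all the $p_{\alpha_i\beta_j}$ that forces
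$$z_{\alpha_i}(n)=z_{\beta_i}(n)=m_i\quad\text{and}\quad|F_{\alpha_i,n}\cap F_{\beta_j,n}|=v\ \text{ for }i\le j.$$
This contradicts Lemma \ref{sun} ii). Hence, by Lemma \ref{hl} ii), we can add $K_0$ to any closed set of requirements on families that is large on $B$, and it remains large on $B$. Do this successively for the countably many choices of $v$ and $(m_i)$, and apply Lemma \ref{hl} i). This proves the claim.

\medskip
Take a family as in the claim, and define
$$f^=(\bar z)=\lim_{m\to\cU}f^{m,m}(\bar z),\qquad f^<(\bar z)=\lim_{m\to\cU}\ \lim_{m'\to\cU}f^{m,m'}(\bar z).$$
Both are sections on $B$ with range in $C$. They agree on the positions other than $1$, and they agree on the positions other than $0$.

There is no $\bar z$ at which $f^=(\bar z)$ and $f^<(\bar z)$ belong to the same $O_v$. Otherwise, since $O_v$ is open, for $\cU$-most $m$ we would have $f^{m,m}(\bar z)\in O_v$ and also $f^{m,m'}(\bar z)\in O_v$ for $\cU$-most $m'$. Choosing $m_0<\dots<m_{N-1}$ one at a time would then contradict the claim.

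Thus the pair $(f^=,f^<)$ takes all its values in the finite union of the closed sets $D_v\times D_{v'}$ with $v\ne v'$. The two agreement properties are closed requirements on such pairs. So finitely many applications of Lemma \ref{hl} ii) give $v\ne v'$ and sections $h^=,h^<$ on a common subbox that have the same agreement properties, and whose ranges lie in $D_v$ and $D_{v'}$ respectively.

Place $h^<$ on the cells $(i,j)$ with $i<j$, and $h^=$ on the other cells. Each overlap omits position $0$ or position $1$, so these sections can be glued. We obtain a condition below all the $p_{\alpha_i\beta_j}$ that forces $|F_{\alpha_i,n}\cap F_{\beta_j,n}|$ to be $v'$ for $i<j$ and $v$ for $i\ge j$. This contradicts Lemma \ref{sun} i). \hfill$\Box$

\medskip
As a by-product, this $S$ is not the standard system of a model of Peano arithmetic. In such a model, take a code for $z_\alpha$, and let $F_{\alpha,n}$ consist of the least $m$ for which it contains $(n,m)$, or of $0$ if there is none. Then i)--iii) would hold with $e_{n,m}=m$.

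We can now finish the classification.

\medskip\noindent{\bf Proof of Theorem \ref{main} ii)\ }
A henselian field of residue characteristic $0$ is strongly dependent if its residue field and value group are \cite[Claim 1.17]{shstrong}, and local fields are strongly dependent. So in both cases $T$ interprets an ordered abelian group $G$ that is not strongly dependent. We work in the monster model. By Theorem \ref{pattern}, it suffices to find definable subgroups $G_n$ and, for each $n$, infinitely many cosets of $G_n$, such that any choice of one of these cosets for each $n$ has the finite intersection property. By Fact \ref{hhfact} there are two cases.

\medskip\noindent{\bf Case 1:} There are infinitely many singular primes $\ell_n$.

Take $G_n=\ell_nG$, and apply the Chinese remainder theorem.

\medskip\noindent{\bf Case 2:} For some prime $\ell$ there are infinitely many groups $H_\ell(g)$.

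By saturation, we can choose groups $J_0\subset J_1\subset\cdots$ of this form and elements $g_{n,m}$ such that, for each $n$, the groups $H_\ell(g_{n,m})$ are distinct and lie strictly between $J_n$ and $J_{n+1}$. Then $g_{n,m}\in J_{n+1}+\ell G$. After changing $g_{n,m}$ by an element of $\ell G$, we may assume $g_{n,m}\in J_{n+1}$.

Put $G_n=J_n+\ell^{n+1}G$. For fixed $n$, the $g_{n,m}$ are distinct modulo $J_n+\ell G$. Since $G/J_n$ is torsion-free, the $\ell^ng_{n,m}$ are distinct modulo $G_n$. Also $\ell^ng_{n,m}\in G_j$ for every $j\ne n$. Hence $\sum_{n<N}\ell^ng_{n,\eta(n)}$ lies in $\ell^jg_{j,\eta(j)}+G_j$ for each $j<N$. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{zt}\ }
Let $J_m$ be the group of polynomials of degree less than $m$. If $\ell$ is prime and $g\notin\ell\Z[t]$, then $H_\ell(g)=J_m$, where $m$ is the largest index whose coefficient is not divisible by $\ell$. Thus the groups $H_2(g)$ form a definable chain of type $\omega$, and each $J_m$ is $\emptyset$-definable.

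Let $\ell_n$ be the $n$th prime. Let $\theta_n(x,y)$ say that $y$ is the class of $x$ for the equivalence relation $H_{\ell_n}(x)=H_{\ell_n}(x')$. Let $e_{n,m}$ be the class of $t^m$, which is $\emptyset$-definable. Given $\eta$ and $N$, consider the polynomial of degree $\max_{n<N}\eta(n)$ whose $j$th coefficient is $\prod\{\ell_n:n<N,\ \eta(n)<j\}$. It satisfies $\theta_n(x,e_{n,\eta(n)})$ for all $n<N$. So we have an algebraic pattern without parameters. Apply Theorem \ref{pattern} over a model of GCH. \hfill$\Box$

\section{Stable Theories}

A stable theory need not come with definable coordinates like the quotient maps used above. Canonical bases provide finite-valued substitutes, and this is why we allowed $k_n>1$. The next lemma and Theorem \ref{pattern} prove Theorem \ref{stable}. We work in $T^{\rm eq}$ and use the forking calculus of \cite[Chapter 1]{pillay}. In particular, the canonical base of a stationary type is definable from a Morley sequence in that type.

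\begin{Lemma}
A stable theory that is not strongly dependent has an algebraic pattern.
\end{Lemma}

\begin{Proof}
We begin with the standard passage to infinite weight. By Ramsey's theorem and compactness, there are mutually indiscernible sequences $(b_{n,m})_{m\le\omega}$, formulas $\phi_n$ and a finite tuple $a$ such that $\phi_n(a,b_{n,m})$ holds exactly when $m=\omega$. Put $A=\{b_{n,m}:n,m<\omega\}$ and $b_n=b_{n,\omega}$. The type of $b_n$ over $A$ and the other $b_j$ is the average type of $(b_{n,m})_{m<\omega}$. So the $b_n$ are independent over $A$. The unique nonforking extension of $\tp(b_n/A)$ to $Aa$ is also this average, and it contains $\neg\phi_n(a,y)$. So $a$ forks with each $b_n$ over $A$.

Choose $d_n\notin\acl(A)$ in the canonical base of $\stp(a/Ab_n)$. Then $d_n\in\acl(Ab_n)$. Choose Morley sequences $a,a_{n,1},a_{n,2},\dots$ in these strong types, taking $(a_{n,i})_{i\ge1}$ independent over $Ab_n$ from $a$, all the $b_j$ and the sequences chosen before it.

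Let $j=j(n)\ge0$ be least such that $d_n\in\acl(Aa\,a_{n,1}\dots a_{n,j})$, and put $C_n=\{a_{n,1},\dots,a_{n,j}\}$. Then $d_n\notin\acl(AC_n)$. For $j=0$ this holds by the choice of $d_n$. For $j>0$ it follows from minimality and indiscernibility over $\acl(Ab_n)$.

Put $C=A\cup\bigcup_nC_n$. The tuples $d_nC_n$ are independent over $A$. Hence the $d_n$ are independent over $C$, and
$$d_n\in\acl(Ca)\setminus\acl(C).$$
Choose $\theta_n(x,y_n)$ over $C$ that holds of $(a,d_n)$ and has at most $k_n$ solutions for every value of $x$. Choose a $C$-independent array $(e_{n,m})$ with $e_{n,m}$ realizing $\stp(d_n/C)$. The entries in each row are distinct. By stationarity, every sequence $(e_{n,\eta(n)})_n$ has the same type over $C$ as $(d_n)_n$. This gives an algebraic pattern.
\end{Proof}

The Scott sets in Theorem \ref{stable} cannot be arithmetically closed. The proof uses Shelah's stable systems.

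\begin{Proposition}
If $T$ is stable and $S$ is a Scott set that contains $T$ and is closed under the jump, then $T$ has an $S$-saturated model.
\end{Proposition}

\begin{Proof}
Well-order the finite subsets $u$ of $S\times\omega$ so that smaller sets come first. We choose enumerated countable models $N_u$ so that, with $A_u=\bigcup_{v\subsetneq u}N_v$:

i) $A_u\subseteq N_u$, and $N_u$ is independent over $A_u$ from the earlier models;

ii) the type of the enumerations $(N_v)_{v\subseteq u}$ is in $S$;

iii) if $i=(q,j)\in u$ and $q$ codes a consistent type over a specified finite part of $N_{u\setminus\{i\}}$, then $N_u$ realizes that type.

By $(*)$, the Henkin construction and the existence of nonforking extensions, we can choose $N_u$ provided that the type of $(N_v)_{v\subsetneq u}$ is in $S$. To prove this, adjoin these $N_v$ one at a time in the given order. Let $B$ be the union of those adjoined before $N_v$. By \cite[XII.2.3]{shct}, the type over $A_v$ of each $\bar c\in B$ is finitely satisfiable in $A_v$. It is therefore stationary. So, for $\bar a\in N_v$, the formula $\phi(\bar a,\bar c)$ holds exactly when $\tp(\bar c/A_v)\cup\{\phi(\bar a,\bar y)\}$ is consistent and does not divide over $A_v$. This is arithmetical in the enumerated types of $B$ and of $(N_w)_{w\subseteq v}$. Hence their joint type is in $S$.

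The directed union of the $N_u$ is $S$-saturated, by ii) and iii).
\end{Proof}

We leave three questions open. Does every strongly dependent theory have the Scott property? Does the conclusion of Theorem \ref{main} ii) hold for every NIP theory that is not strongly dependent? Finally, our counterexamples are obtained by forcing. Does $2^{\aleph_0}>\aleph_1$ alone give a counterexample for $\Th(\Z[t],+,<)$?

\end{document}
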